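# Sharp Sector Stability Results for the Hundsdorfer–Verwer Splitting Method

Claude

*Autonomous unpublished manuscript*

**Abstract.** An identity for quotients of elementary symmetric functions is used to determine all products of sectors on which the Hundsdorfer–Verwer splitting method with $k\ge3$ implicit terms is unconditionally stable, for every value of its parameter $\theta$. The method is stable if and only if $\theta\ge1/4$, the $k-1$ largest half-angles add up to at most $\pi/2$, and no half-angle exceeds an explicit bound $\omega(\theta)$. In particular, the common half-angle $\pi/(2(k-1))$, known to be an upper bound, is attained exactly when $\theta\ge1/2$. For $\theta\ge3/4$, the method is stable on every product of sectors on which some one-step splitting method that preserves steady states is stable. We also obtain the corresponding classifications for the Douglas and modified Craig–Sneyd methods.

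## 1 Introduction

Splitting methods of alternating direction type are a standard tool for large systems of the form

$$\frac{du}{dt}=F(u)=F_1(u)+\dots+F_k(u),\tag{1.1}$$

in which each $F_j$ represents one space direction or one physical process and is cheap to treat implicitly. Given a step-size $\tau$ and a parameter $\theta>0$, the *Hundsdorfer–Verwer method* [7, 8] advances an approximation $U_n$ by

$$\begin{aligned}
Y_0&=U_n+\tau F(U_n), & Y_j&=Y_{j-1}+\theta\tau\big(F_j(Y_j)-F_j(U_n)\big),\\
Z_0&=Y_0+\tfrac12\tau\big(F(Y_k)-F(U_n)\big), & Z_j&=Z_{j-1}+\theta\tau\big(F_j(Z_j)-F_j(Y_k)\big),
\end{aligned}$$

for $j=1,\dots,k$, and $U_{n+1}=Z_k$. It has order two for every $\theta$. Stopping at $Y_k$ gives the *Douglas method* [2].

For the scalar test $F_j(u)=\lambda_ju$, set

$$z_j=\tau\lambda_j,\qquad z=z_1+\dots+z_k,\qquad p=\prod_{j=1}^k(1-\theta z_j).$$

One step then multiplies $U_n$ by the *stability function*

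$$R_{HV}=1+\frac{2z}{p}-\frac{z}{p^2}+\frac{z^2}{2p^2}.\tag{1.2}$$

The two-stage Rosenbrock method with approximate matrix factorization [9, 12] has the same stability function. The Douglas method and the modified Craig–Sneyd method [4] lead to

$$R_D=1+\frac zp,\qquad R_{MCS}=1+\frac zp+\Big(\frac12-\theta\Big)\frac{z^2}{p^2}.\tag{1.3}$$

For $0\le\alpha\le\pi/2$, denote by $S_\alpha$ the sector $\{re^{i\varphi}: r\ge0,\ |\varphi|\le\alpha\}$. We say that a method with stability function $R$ is *stable on* $(\alpha_1,\dots,\alpha_k)$ if

$$|R(z_1,\dots,z_k)|\le1\quad\text{whenever}\quad -z_j\in S_{\alpha_j},\ j=1,\dots,k.$$

This property does not depend on the step-size. It is the analogue of $A(\alpha)$-stability for splitting methods.

For the Douglas method with $\theta\ge1/2$, Hundsdorfer [5, 6] proved that stability on $(\alpha,\dots,\alpha)$ is equivalent to $\alpha\le\pi/(2(k-1))$. He also proved that the bound becomes $\alpha\le\pi/(2(k-r))$ when $r\ge1$ of the angles are replaced by zero.

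Less is known for the Hundsdorfer–Verwer method. For $k=2$, Lanser, Blom and Verwer [9] showed that it is stable on $(\pi/2,\pi/2)$ if and only if $\theta\ge\frac12+\frac16\sqrt3$. In 't Hout and Welfert allowed an additional explicit mixed derivative term, with complex eigenvalues in two dimensions [3] and with real eigenvalues in higher dimensions [4]. For $k\ge3$ and complex eigenvalues, the bounds found for the Douglas method are known to be necessary [7, 8]. As far as we know, their sufficiency has only been supported by numerical experiments.

In this paper, we settle this question for all $k\ge3$, all $\theta$ and arbitrary unequal angles. Call $(\alpha_1,\dots,\alpha_k)$ *admissible* if

$$\alpha_1+\dots+\alpha_k-\min_j\alpha_j\le\frac\pi2.\tag{1.4}$$

We prove that the Hundsdorfer–Verwer method is stable on $(\alpha_1,\dots,\alpha_k)$ if and only if $\theta\ge1/4$, the angles are admissible, and $\max_j\alpha_j\le\omega(\theta)$. The function $\omega$ is explicit and does not depend on $k$. It vanishes for $\theta<1/2$, increases from $\pi/4$ to $\pi/2$ on $[1/2,3/4]$, and equals $\pi/2$ afterwards. Our main tool is an expansion of $e_{m+1}/e_1$, where $e_m$ are the elementary symmetric functions, whose coefficients are non-negative for all complex arguments.

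The expansion is established in Section 2, where we also prove that its coefficients are submultiplicative and use this to locate the values of an auxiliary rational function. In Section 3, we show that (1.4) is necessary for every one-step splitting method that preserves steady states, and we treat the methods (1.3). Section 4 contains the classification for the Hundsdorfer–Verwer method and its extension to non-normal matrices. Section 5 lists what remains open.

## 2 Preliminary results

Throughout, $k\ge2$, and $x_1,\dots,x_k$ are complex numbers with non-zero sum. We write

$$s=x_1+\dots+x_k,\qquad p=\prod_{j=1}^k(1+x_j),\qquad E=\frac{p-1-s}{s}=\frac{e_2+\dots+e_k}{e_1}.\tag{2.1}$$

The stability analysis will depend on the location of $E$ in the complex plane.

### 2.1 Quotients of elementary symmetric functions

For a non-empty set $V\subset\{1,\dots,k\}$, put $x_V=\prod_{j\in V}x_j$ and

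$$c_V=\frac{1}{(|V|+1)\,|s|^2}\bigg(|V|\sum_{j\notin V}|x_j|^2+\Big|\sum_{j\notin V}x_j\Big|^2\bigg).$$

Thus $c_V\ge0$, and $c_V=0$ for $V=\{1,\dots,k\}$. We abbreviate $c_{\{j\}}$ to $c_j$.

**Lemma 2.1.** *For $1\le m\le k-1$, we have $e_{m+1}/e_1=\sum_{|V|=m}c_Vx_V$. Consequently,*

$$E=\sum_{1\le|V|\le k-1}c_Vx_V.\tag{2.2}$$

*Proof.* Expand $e_{m+1}\bar s=\sum_{|X|=m+1}\sum_jx_X\bar x_j$. The terms with $j\in X$ add up to

$$\sum_{|V|=m}x_V\sum_{j\notin V}|x_j|^2.$$

In the terms with $j\notin X$, write $x_X=\frac1{m+1}\sum_{i\in X}x_{X\setminus\{i\}}x_i$. These terms add up to

$$\frac1{m+1}\sum_{|V|=m}x_V\sum_{\substack{i,j\notin V\\ i\ne j}}x_i\bar x_j=\frac1{m+1}\sum_{|V|=m}x_V\bigg(\Big|\sum_{j\notin V}x_j\Big|^2-\sum_{j\notin V}|x_j|^2\bigg).$$

Adding the two contributions and dividing by $|s|^2$ gives the claim. ∎

Condition (1.4) says that any $k-1$ of the angles add up to at most $\pi/2$. Under this condition, every product $x_V$ in (2.2) lies in the closed right half-plane. We obtain the following.

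**Corollary 2.2.** *If $(\alpha_1,\dots,\alpha_k)$ is admissible and $x_j\in S_{\alpha_j}$ for all $j$, then every term of (2.2) has non-negative real part. In particular, $\operatorname{Re}E\ge0$.*

For equal angles, the inequality $\operatorname{Re}E\ge0$ also follows from Walsh's coincidence theorem [11], which shows that each quotient $e_{m+1}/e_m$ stays in the common sector. The expansion (2.2) allows unequal angles. It also carries quantitative information, through the next lemma.

**Lemma 2.3.** *For every non-empty $V\subset\{1,\dots,k\}$, we have*

$$c_V\le\frac1{|V|+1}\prod_{j\in V}(2c_j).$$

*Proof.* Put $d_V=(|V|+1)c_V$. It suffices to show that $d_{V\cup\{l\}}\le d_Vd_{\{l\}}$ when $V$ is non-empty and $l\notin V$.

Let $U$ be the complement of $V\cup\{l\}$, and set

$$v=|V|,\qquad w=\sum_{j\in V}x_j,\qquad u=\sum_{j\in U}x_j,\qquad q=\sum_{j\in U}|x_j|^2.$$

Then $s=u+w+x_l$. Consider the vectors

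$$a=\big(u+x_l,\ \sqrt v\,x_l,\ \sqrt{vq}\big),\qquad b=\big(w/\sqrt v,\ u+w,\ -\sqrt q\big).$$

We have $\|a\|^2=|s|^2d_V$. Since $|w|^2\le v\sum_{j\in V}|x_j|^2$, we also have $\|b\|^2\le|s|^2d_{\{l\}}$. The three $2\times2$ minors of the pair $(a,b)$ are

$$a_1b_2-a_2b_1=us,\qquad a_1b_3-a_3b_1=-\sqrt q\,s,\qquad a_2b_3-a_3b_2=-\sqrt{vq}\,s.$$

By Lagrange's identity, the sum of their squared moduli is at most $\|a\|^2\|b\|^2$. This sum equals $|s|^2\big(|u|^2+(v+1)q\big)=|s|^4d_{V\cup\{l\}}$, and the claim follows. ∎

### 2.2 A region bounded by a cubic curve

Denote by $\Omega$ the set

$$\Omega=\{w\in\mathbb C:\ \operatorname{Re}w\ge0,\ \ \operatorname{Re}(w^2)+2|w|^2\operatorname{Re}w\ge0\}.$$

A non-zero point $w$ of the closed right half-plane belongs to $\Omega$ if and only if

$$\cos(2\arg w)+2\operatorname{Re}w\ge0.\tag{2.3}$$

In particular, $\Omega$ contains the half-plane $\operatorname{Re}w\ge1/2$.

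We define the *critical angle* $\omega(\theta)\in[0,\pi/2]$ as follows. For $\theta<1/2$, let $\omega(\theta)=0$. For $\theta\ge3/4$, let $\omega(\theta)=\pi/2$. For $1/2\le\theta<3/4$, let

$$\cos^2\omega(\theta)=\frac{(1-\mu)^3(1+\mu)}{2-\mu^2},\qquad \mu=\frac{\nu+\sqrt{5\nu^2+4\nu}}{2(1+\nu)},\qquad \nu=4\theta-2.\tag{2.4}$$

**Lemma 2.4.** *Let $\theta\ge1/2$ and $0\le\beta\le\pi/2$.*

1. *The map $w\mapsto2\theta w+2\theta-1$ sends $\Omega$ into $\Omega$.*
2. *The translated sector $2\theta-1+S_\beta$ is contained in $\Omega$ if and only if $\beta\le\omega(\theta)$.*

*Moreover, $\pi/4\le\omega(\theta)<\pi/2$ for $1/2\le\theta<3/4$.*

*Proof.* On the closed right half-plane, the map in the first claim does not decrease $\operatorname{Re}w$ and does not increase $|\arg w|$. Hence it preserves (2.3). It sends $0$ to a non-negative real number, which lies in $\Omega$.

The second claim is clear for $\theta\ge3/4$, since then $2\theta-1\ge1/2$. Let $\theta<3/4$, so that $0\le\nu<1$. For $0\le y<1$, a point $w$ with $2\operatorname{Re}w=y$ belongs to $\Omega$ if and only if

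$$2|\operatorname{Im}w|\le y\sqrt{\frac{1+y}{1-y}}.$$

Thus the inclusion holds if and only if $\tan\beta\le\inf_{\nu<y<1}h(y)$, where

$$h(y)=\frac{y}{y-\nu}\sqrt{\frac{1+y}{1-y}}>1.$$

For $\nu=0$, the infimum is $1$, in agreement with (2.4). For $\nu>0$, we have

$$\frac{h'(y)}{h(y)}=\frac{(1+\nu)y^2-\nu y-\nu}{y(y-\nu)(1-y^2)}.$$

The numerator is negative at $y=\nu$ and positive at $y=1$, and its only positive zero is $\mu$. So the infimum is $h(\mu)$. Substituting $\nu=\mu^2/(1+\mu-\mu^2)$ gives

$$h(\mu)^2=\frac{(1+\mu-\mu^2)^2}{(1-\mu)^3(1+\mu)},\qquad 1+h(\mu)^2=\frac{2-\mu^2}{(1-\mu)^3(1+\mu)}.$$

Hence $\tan\omega(\theta)=h(\mu)$. The last assertion holds because the infimum is finite and at least $1$. ∎

### 2.3 Location of the quotient $E$

We shall need an elementary trigonometric estimate.

**Lemma 2.5.** *Let $\pi/4\le\beta<\pi/2$ and $t=\tan\beta$. If $\psi_1,\dots,\psi_n\in[0,\beta]$ add up to at most $\pi/2$, then*

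$$\prod_{j=1}^n\frac1{\cos\psi_j}\le t+\frac1t\qquad\text{and}\qquad\sum_{j=1}^n\tan\psi_j\le t+\frac1t.$$

*Proof.* After padding with zeros if necessary, $(\psi_1,\dots,\psi_n)$ is weakly majorized by $(\beta,\pi/2-\beta,0,\dots,0)$. Therefore

$$\sum_jf(\psi_j)\le f(\beta)+f(\pi/2-\beta)$$

for every increasing convex function $f$ on $[0,\beta]$ with $f(0)=0$; see [10]. Take $f=-\log\cos$ and $f=\tan$. ∎

The argument of $E$ can exceed all the angles $\alpha_j$. The next theorem shows that it can exceed $\max(\pi/4,\alpha_1,\dots,\alpha_k)$ only if $\operatorname{Re}E$ is large enough to place $E$ in $\Omega$.

**Theorem 2.6.** *Let $(\alpha_1,\dots,\alpha_k)$ be admissible, and let $\beta\in[\pi/4,\pi/2)$ satisfy $\beta\ge\max_j\alpha_j$. If $x_j\in S_{\alpha_j}$ for all $j$, then $E\in S_\beta\cup\Omega$.*

*Proof.* Put $r_j=\operatorname{Re}x_j$ and $\tau_j=|\operatorname{Im}x_j|/r_j$, with $\tau_j=0$ if $x_j=0$. By Corollary 2.2,

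$$A:=\sum_{j=1}^kc_jr_j\le\operatorname{Re}E.$$

If $\operatorname{Re}E=0$, then $c_jx_j=0$ for all $j$, and so $E=0$ by (2.2) and Lemma 2.3. If $\operatorname{Re}E\ge1/2$, then $E\in\Omega$. We may therefore assume that $0<\operatorname{Re}E<1/2$.

Define $\gamma\in(0,1)$ and $\beta'\in[\beta,\pi/2)$ by

$$\gamma=\max(2\operatorname{Re}E,\,-\cos2\beta)=-\cos2\beta'.$$

It is enough to prove that $|\arg E|\le\beta'$. Indeed, either $\beta'=\beta$, and then $E\in S_\beta$, or $-\cos2\beta'=2\operatorname{Re}E$, and then $E$ satisfies (2.3).

Let $t=\tan\beta'$. Then $\tau_j\le t$ and $t-1/t=\gamma(t+1/t)$. Consider a set $V$ with $|V|=m+1$, where $1\le m\le k-2$, and write $r_V=\prod_{j\in V}r_j$. Since the angles are admissible, Lemma 2.5 applies with $\beta'$ to the numbers $|\arg x_j|$, $j\in V$. It gives

$$|x_V|\le\Big(t+\frac1t\Big)r_V,\qquad\sum_{j\in V}(t-\tau_j)\ge mt-\frac1t\ge m\gamma\Big(t+\frac1t\Big).$$

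Thus

$$|x_V|\le\frac{r_V}{m\gamma}\sum_{j\in V}(t-\tau_j).\tag{2.5}$$

On the other hand, for each fixed $j$, Lemma 2.3 and the inequality $2A\le\gamma$ give

$$\sum_{\substack{V\ni j\\|V|=m+1}}c_Vr_V\le\frac{2c_jr_j}{m+2}\,\frac{(2A)^m}{m!}\le\frac{2c_jr_j}{m+2}\,\frac{\gamma^m}{m!}.\tag{2.6}$$

We now combine (2.2), (2.5) and (2.6), using $|\operatorname{Im}E|\le\sum_jc_jr_j\tau_j+\sum_{|V|\ge2}c_V|x_V|$ and $\operatorname{Re}E\ge A$. This yields

$$|\operatorname{Im}E|-t\operatorname{Re}E\le\sum_{j=1}^kc_jr_j(t-\tau_j)\bigg(-1+\sum_{m\ge1}\frac{2\gamma^{m-1}}{m(m+2)\,m!}\bigg).$$

The last series is at most

$$\frac23+\frac14\sum_{m\ge2}\frac1{m!}=\frac23+\frac{e-2}4<1.$$

Hence $|\operatorname{Im}E|\le t\operatorname{Re}E$, that is, $|\arg E|\le\beta'$. ∎

## 3 The sector barrier

In this section, we show that admissibility is forced by the preservation of steady states, and that the methods (1.3) need no other restriction on the angles.

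### 3.1 An upper bound on the angles

Consider a one-step method whose stages are linear combinations of $U_n$, earlier stages and values of the $\tau F_j$, and in which each implicit stage involves only one $F_j$. Its stability function has the form

$$R=\frac{N(z_1,\dots,z_k)}{q_1(z_1)\cdots q_k(z_k)},\tag{3.1}$$

with polynomials $N,q_1,\dots,q_k$. If the method leaves the steady states of (1.1) fixed, then $R=1$ on the hyperplane $z=0$. The functions (1.2) and (1.3) have both properties.

The following theorem extends the asymptotic argument that Hundsdorfer used for particular methods [5, 7].

**Theorem 3.1.** *Let $R\not\equiv1$ be of the form (3.1) and equal to $1$ on the hyperplane $z=0$. If $R$ is stable on $(\alpha_1,\dots,\alpha_k)$, then the angles are admissible.*

*Proof.* We first note that $\deg_{z_j}N\le\deg q_j$ for each $j$. Otherwise, we could fix the other variables at generic negative values and make $R$ unbounded by letting $z_j\to-\infty$.

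The polynomial $q_1\cdots q_k-N$ is divisible by $z$. Therefore

$$1-R=\frac{z\,M}{q_1\cdots q_k},\qquad M\ne0,\qquad\deg_{z_j}M\le\deg q_j-1.$$

Relabel the variables so that $\alpha_k$ is the smallest angle. Fix an integer $L\ge2$ larger than all the degrees, and put $z_j=-\rho^{L^j}e^{i\varphi_j}$ with $|\varphi_j|\le\alpha_j$.

As $\rho\to\infty$, we have $z\sim z_k$, and a single monomial of $M$ dominates. This monomial does not depend on the $\varphi_j$. Hence

$$1-R\sim C\,(-z_k)\prod_{j=1}^k(-z_j)^{-n_j},$$

where $C\ne0$ and the $n_j\ge1$ are integers, all independent of the $\varphi_j$.

Stability implies $\operatorname{Re}(1-R)\ge0$. So all the values of

$$\arg C-(n_k-1)\varphi_k-\sum_{j<k}n_j\varphi_j$$

lie in $[-\pi/2,\pi/2]+2\pi\mathbb Z$. These values fill an interval of length at least $2(\alpha_1+\dots+\alpha_{k-1})$. This length is therefore at most $\pi$, which is (1.4). ∎

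### 3.2 The Douglas and modified Craig–Sneyd methods

From now on, we put $x_j=-\theta z_j$. The two definitions of $p$ then agree, and $z=-s/\theta$. If $s=0$, all three stability functions equal $1$. For $s\ne0$, we set

$$\delta=\frac1{2\theta},\qquad\sigma=\frac1s,\qquad T=\frac ps=1+\sigma+E.\tag{3.2}$$

Note that $T\ne0$ and $\operatorname{Re}\sigma\ge0$ whenever $x_j\in S_{\alpha_j}$ for all $j$.

**Corollary 3.2.** *Let $k\ge2$. The Douglas method is stable on $(\alpha_1,\dots,\alpha_k)$ if and only if the angles are admissible and $\theta\ge1/2$. The modified Craig–Sneyd method is stable on $(\alpha_1,\dots,\alpha_k)$ if and only if the angles are admissible and $\theta\ge1/4$.*

*Proof.* With $\lambda=\delta-1$, we have

$$R_D=1-\frac{2\delta}T,\qquad R_{MCS}=1-\frac{2\delta(T-\lambda)}{T^2}.$$

Admissibility is necessary by Theorem 3.1. Letting $x_1\to+\infty$ with the other variables zero gives $T\to1$. This shows that $\delta\le1$ is necessary for the first method and $\delta\le2$ for the second.

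Conversely, for admissible angles, Corollary 2.2 gives $\operatorname{Re}T\ge1$. The inequality $|R_D|\le1$ is equivalent to $\operatorname{Re}T\ge\delta$, so it holds for $\delta\le1$.

If $T=\lambda$, then $R_{MCS}=1$. Otherwise, $|R_{MCS}|\le1$ is equivalent to

$$\operatorname{Re}\Big(\frac{T^2}{T-\lambda}-\delta\Big)=\operatorname{Re}(T-1)+\operatorname{Re}\frac{\lambda^2}{T-\lambda}\ge0.$$

Both terms are non-negative when $\lambda\le1$, that is, when $\delta\le2$. ∎

## 4 The Hundsdorfer–Verwer method

Unlike the functions (1.3), the function $R_{HV}$ does not depend on $T$ alone, and Corollary 2.2 does not suffice to bound it. We split $1-|R_{HV}|^2$ into two terms. The first is controlled by Theorem 2.6, and the second by an estimate of angles.

### 4.1 A decomposition of the stability function

With the notation (3.2), put

$$G=E+1-\delta,\qquad D=\delta+\sigma+2G.$$

**Lemma 4.1.** *We have*

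$$1-|R_{HV}|^2=\frac{4\delta}{|T|^4}\,(I+J),\tag{4.1}$$

*where*

$$I=\delta\operatorname{Re}(G^2)+2|G|^2\operatorname{Re}G,\qquad J=|D|^2\operatorname{Re}\sigma+\operatorname{Re}(G^2\bar\sigma).$$

*Proof.* Substituting $z=-2\delta s$ in (1.2) gives

$$1-R_{HV}=\frac{2\delta s(2p-1-\delta s)}{p^2}=\frac{2\delta D}{T^2}.$$

Therefore

$$1-|R_{HV}|^2=\frac{4\delta}{|T|^4}\operatorname{Re}\big((T^2-\delta D)\bar D\big).$$

Since $T=\delta+\sigma+G$, we have $T^2-\delta D=\sigma D+G^2$. Expanding $\bar D$ in $\operatorname{Re}(G^2\bar D)$ gives (4.1). ∎

If $\operatorname{Re}G\ge0$, then $I\ge0$ is equivalent to

$$\frac G\delta=2\theta E+2\theta-1\in\Omega.\tag{4.2}$$

We next show that $J$ imposes no restriction when $k\ge3$.

**Lemma 4.2.** *Let $k\ge3$ and $\theta\ge1/2$, and let $(\alpha_1,\dots,\alpha_k)$ be admissible. If $x_j\in S_{\alpha_j}$ for all $j$, then $J\ge0$.*

*Proof.* We have $\operatorname{Re}\sigma\ge0$. By Corollary 2.2 and $\delta\le1$, we also have $\operatorname{Re}G\ge0$. Hence $|D|\ge|\sigma+2G|$. We use the identity

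$$J=\big(|D|^2-|G|^2\big)\operatorname{Re}\sigma+2\operatorname{Re}G\,\operatorname{Re}(G\bar\sigma).\tag{4.3}$$

If $\operatorname{Re}(G\bar\sigma)\ge0$, then $|D|\ge2|G|$, and so $J\ge0$. Assume from now on that $\operatorname{Re}(G\bar\sigma)<0$.

Let $\eta=\min_j\alpha_j$. Since $k\ge3$, any two of the angles add up to at most $\pi/2$. Thus

$$\eta\le\frac\pi4,\qquad|\arg\sigma|\le\max_j\alpha_j\le\frac\pi2-\eta,\qquad\sum_j\alpha_j\le\frac\pi2+\eta.$$

Let $\Phi_+$ be the sum of the positive numbers among $\arg x_1,\dots,\arg x_k$, and let $-\Phi_-$ be the sum of the negative ones. Every product $x_V$ lies in the sector $-\Phi_-\le\arg\le\Phi_+$. This sector is convex, because $\Phi_++\Phi_-\le\pi/2+\eta<\pi$. It therefore contains

$$\frac G\sigma=(1-\delta)e_1+e_2+\dots+e_k.$$

It follows that $|\arg G-\arg\sigma|=\pi/2+\psi$ for some $\psi$ with $0<\psi\le\eta$. Consequently,

$$|D|\ge|\sigma+2G|\ge2|G|\cos\psi,\qquad\operatorname{Re}\sigma\ge|\sigma|\sin\psi,\qquad\operatorname{Re}(G\bar\sigma)=-|G||\sigma|\sin\psi.$$

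Moreover, $|\arg G|\ge(\pi/2+\psi)-(\pi/2-\eta)\ge2\psi$, so that $\operatorname{Re}G\le|G|\cos2\psi$. Since $\psi\le\pi/4$, we have $4\cos^2\psi-1>0$. Inserting these bounds in (4.3) gives

$$J\ge|G|^2|\sigma|\sin\psi\,\big(4\cos^2\psi-1-2\cos2\psi\big)=|G|^2|\sigma|\sin\psi>0.\qquad∎$$

### 4.2 The stable sectors

We can now prove our main result.

**Theorem 4.3.** *Let $k\ge3$ and $\theta>0$. The Hundsdorfer–Verwer method is stable on $(\alpha_1,\dots,\alpha_k)$ if and only if*

$$\theta\ge\frac14,\qquad\sum_{j=1}^k\alpha_j-\min_j\alpha_j\le\frac\pi2,\qquad\max_j\alpha_j\le\omega(\theta).$$

*Proof.* We begin with necessity. The second condition follows from Theorem 3.1.

Relabel the variables so that $\alpha_1$ is the largest angle. Fix $x_1\in S_{\alpha_1}$, set $x_3=\dots=x_k=0$, and let $x_2\to+\infty$. Then $\sigma\to0$, $E\to x_1$ and $J\to0$. By (4.1), stability implies

$$\delta\operatorname{Re}(G^2)+2|G|^2\operatorname{Re}G\ge0\quad\text{for all }G\in1-\delta+S_{\alpha_1}.\tag{4.4}$$

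We distinguish three ranges of $\theta$.

- If $\theta<1/4$, the choice $G=1-\delta$ gives $(1-\delta)^2(2-\delta)<0$, which contradicts (4.4).
- If $1/4\le\theta<1/2$ and $\alpha_1>0$, then $1-\delta<0$, so we may take $G=ib$ with $b\ne0$ real and small. This gives $-\delta b^2<0$, a contradiction. Hence $\alpha_1=0=\omega(\theta)$.
- If $\theta\ge1/2$, then (4.4) says that $2\theta-1+S_{\alpha_1}\subset\Omega$. Lemma 2.4 gives $\alpha_1\le\omega(\theta)$.

We turn to sufficiency. Let $x_j\in S_{\alpha_j}$ for all $j$, with $s\ne0$.

If $1/4\le\theta<1/2$, all the angles vanish. Then $\sigma>0$, $E\ge0$ and $D=2-\delta+\sigma+2E>0$. Hence $I+J=\sigma D^2+G^2D\ge0$.

Let $\theta\ge1/2$. By Lemma 4.2, it remains to verify (4.2). If $\theta\ge3/4$, Corollary 2.2 shows that $2\theta E+2\theta-1$ has real part at least $1/2$, so (4.2) holds.

If $1/2\le\theta<3/4$, we apply Theorem 2.6 with $\beta=\omega(\theta)\in[\pi/4,\pi/2)$. It gives $E\in\Omega$ or $E\in S_{\omega(\theta)}$. In the first case, (4.2) follows from the first part of Lemma 2.4, and in the second case from the second part. ∎

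Table 1 lists some values of the critical angle. The bound $\omega(\theta)$ is the same for every $k\ge3$.

| $\theta$ | $0.50$ | $0.51$ | $0.55$ | $0.60$ | $2/3$ | $0.70$ | $\ge0.75$ |
|---|---|---|---|---|---|---|---|
| $\omega(\theta)$ | $45^\circ$ | $56.8^\circ$ | $70.9^\circ$ | $79.8^\circ$ | $86.5^\circ$ | $88.5^\circ$ | $90^\circ$ |

**Table 1.** The critical angle (2.4), rounded to one decimal.

The next corollary answers the question raised in the introduction.

**Corollary 4.4.** *Let $k\ge3$ and $0<\alpha\le\pi/2$.*

1. *The Hundsdorfer–Verwer method is stable on $(\alpha,\dots,\alpha)$ if and only if $\theta\ge1/2$ and $\alpha\le\pi/(2(k-1))$.*
2. *If $r$ of the angles are zero and the others equal $\alpha$, where $1\le r\le k-2$, it is stable if and only if $\theta\ge1/2$ and $\alpha\le\pi/(2(k-r))$.*
3. *It is stable on $(\pi/2,0,\dots,0)$ if and only if $\theta\ge3/4$.*
4. *For $\theta\ge3/4$, it is stable on every $(\alpha_1,\dots,\alpha_k)$ on which some function satisfying the hypotheses of Theorem 3.1 is stable.*

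*Proof.* In the first two cases, admissibility forces $\alpha\le\pi/4$. Moreover, $\omega(\theta)\ge\pi/4$ for $\theta\ge1/2$, while $\omega(\theta)=0$ for $\theta<1/2$. The last two claims follow from Theorems 4.3 and 3.1, because $\omega(\theta)=\pi/2$ exactly when $\theta\ge3/4$. ∎

The third claim covers the combination of one arbitrary dissipative term, such as advection in one direction, with any number of diffusion terms. The usual choice $\theta=\frac12+\frac16\sqrt3$ exceeds $3/4$. Together with the result of [9] for $k=2$, Theorems 3.1 and 4.3 show that, for this choice, stability is equivalent to admissibility for every $k\ge2$.

### 4.3 Non-normal matrices

For commuting normal matrices, Theorem 4.3 gives contractivity in the Euclidean norm by simultaneous diagonalization. For problems on tensor product grids, normality can be dropped at the cost of a constant.

We use the following theorem of Crouzeix and Palencia [1]. If $B$ is a square matrix with numerical range $W(B)$, and $\Phi=(\Phi_{ab})$ is a matrix-valued rational function without poles in $W(B)$, then

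$$\big\|\big(\Phi_{ab}(B)\big)\big\|\le(1+\sqrt2)\max_{\zeta\in W(B)}\|\Phi(\zeta)\|.$$

**Corollary 4.5.** *Assume that $k$, $\theta$ and the angles satisfy the conditions of Theorem 4.3. Let $B_1,\dots,B_k$ be square matrices with $-W(B_j)\subset S_{\alpha_j}$. Let $F_j(u)=A_ju$, where $A_j$ is the Kronecker product with $B_j$ in position $j$ and identity matrices elsewhere. Then the Hundsdorfer–Verwer approximations satisfy*

$$\|U_n\|_2\le(1+\sqrt2)^k\,\|U_0\|_2$$

*for all $n\ge0$ and all $\tau>0$.*

*Proof.* The matrices $A_j$ commute, so $U_n=R_{HV}(\tau A_1,\dots,\tau A_k)^nU_0$. In each variable, the only possible pole of $R_{HV}^n$ is $1/\theta$, which lies outside $W(\tau B_j)$. By Theorem 4.3, $|R_{HV}^n|\le1$ on $W(\tau B_1)\times\dots\times W(\tau B_k)$.

Substitute $\tau B_1,\dots,\tau B_k$ one at a time. At each step, the current function is a matrix-valued rational function of the next variable, so the bound increases by a factor of at most $1+\sqrt2$. ∎

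## 5 Concluding remarks and future work

For three or more implicit terms, the sector stability of the Hundsdorfer–Verwer method is determined by two limiting situations. When all the terms are stiff, one obtains the condition (1.4), which no one-step method of the form (3.1) that preserves steady states can avoid. When one term is infinitely stiff and only one other term is present, one obtains the critical angle $\omega(\theta)$. The expansion (2.2) and the inequality between its coefficients show that no other configuration imposes a further restriction.

For $k=2$, Theorem 4.3 remains valid when $\alpha_1+\alpha_2\le\pi/2$. Sufficiency follows by adding a third term equal to zero, and the proof of necessity is unchanged. When $\alpha_1+\alpha_2>\pi/2$ and $\frac12\le\theta<\frac12+\frac16\sqrt3$, the term $J$ in (4.1) can be negative, and we have not determined all the stable pairs of angles. Our results also do not cover an additional explicit term, such as a mixed derivative, or matrices that do not commute. It would be interesting to find an analogue of (2.2) in the presence of an explicit term, in order to extend the results of [3] to three and more dimensions.
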